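\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bms}{\mathfrak{bms}}
\newcommand{\cb}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}

\title{The Conformal Closure of the BMS Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Lie algebra that contains both the BMS algebra and the full
conformal algebra $\so(d,2)$, in every dimension $d\geq3$. It is an algebra of
contact transformations of the space of light rays. We prove that it is the only
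simple algebra of its kind with no new generators of the dimension of momentum.
We also prove that its infinite tower of generators cannot be avoided, and that
the two symmetries cannot act together on a manifold of lower dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Poincar\'e algebra of $d$-dimensional Minkowski space has two familiar
enlargements. For massless matter it can grow to the conformal algebra
$\so(d,2)$, by the addition of a dilatation and $d$ special conformal
transformations. At the null infinity of an asymptotically flat spacetime it
grows to the algebra of Bondi, van der Burg, Metzner and Sachs (BMS)
\cite{BBM,Sachs}, by the addition of infinitely many supertranslations. The BMS
algebra has since been extended by meromorphic \cite{BT} and by smooth \cite{CL}
superrotations.

Both enlargements act in a conformal field theory, where the supertranslations
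are built from averaged null energy operators \cite{CS}. It is therefore natural
to look for one algebra that contains the two. Haco, Hawking, Perry and Bourjaily
\cite{HHPB} raised this problem and proposed a conformal BMS algebra in four
dimensions. In their commutation relations the special conformal generators
commute with all supertranslations, and, as they observe, the dilatation never
arises as a commutator. Their algebra thus does not contain the conformal algebra
of flat space.

Several later extensions of BMS include angle-dependent dilatations
\cite{DGR,BCG,FOPS}, and some also include the fields $f\,u^2\partial_u$ on null
infinity \cite{BCP,CP}. These do not contain $\so(d,2)$ either. Batlle, Campello
and Gomis \cite{BCG} commuted the true special conformal generators of a
three-dimensional free field with BMS generators. They found new operators
appearing, and left the closure open. Also in three dimensions, Fuentealba et
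al.\ \cite{FGPTT} obtained a conformal extension that is a nonlinear $W$-algebra.

The closest results come from celestial holography. Strominger and Wei \cite{SW}
showed that in three dimensions the averaged null energy operator, its conformal
descendants and their commutators generate an action of
$\mathcal L_\Lambda w_{1+\infty}$. This is an algebra of contact transformations
of complex light rays \cite{BBHKMS,GKMR}. In four dimensions, Heuveline, Robles
Del Pino and Strominger \cite{HRS} determined the algebra generated by $\so(4,2)$
and $\mathcal Lw_{1+\infty}$, realized by vector fields on twistor space. A
holomorphic vector field on twistor space that commutes with the translations
depends on only one celestial coordinate, so that construction accommodates a
chiral part of the supertranslations.

Here we treat all real smooth supertranslations, in every dimension $d\geq3$, and
obtain four results.
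\begin{enumerate}
\item Acting on light rays, BMS and $\so(d,2)$ generate an explicit simple Lie
algebra $\cb$. It consists of all contact Hamiltonians that are polynomial in the
position of the ray.
\item Every Lie algebra generated by BMS and $\so(d,2)$ maps onto $\cb$, provided
that the double commutator of a special conformal transformation with two
supertranslations is a supertranslation depending continuously on them. No
locality and no geometric realization are assumed.
\item With or without that proviso, generators of arbitrarily high dilatation
weight must occur.
\item With or without that proviso, an action by vector fields needs at least
$2d-3$ dimensions. In exactly $2d-3$ dimensions, a continuous action is
generically the one on light rays.
\end{enumerate}
For $d=3$ the generation statement in the first result is a smooth counterpart of
\cite{SW}. To our knowledge it is new for $d\geq4$, and the other three results
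are new in every dimension.

The separate actions of the two algebras on light rays are known. The conformal
one is classical Lie sphere geometry \cite{Cecil}, and the BMS one is used in
ambitwistor string theory \cite{ACS,GLM}. The idea of closing two symmetry
algebras on each other follows Ogievetsky \cite{Ogi}, who did so for the affine
and conformal algebras.

Sections \ref{sec:flat} and \ref{sec:bms} describe the two algebras and define a
conformal extension of BMS. Section \ref{sec:cbms} introduces $\cb$ and proves
the four results. The most delicate step, a classification of the possible double
commutators, is carried out in Appendix \ref{app}.

\section{Symmetries of Flat Space: Points and Light Rays}\label{sec:flat}

Let $V$ be Minkowski space of dimension $d\geq3$, with metric $\eta_{ab}$ of
signature $(-,+,\dots,+)$, and put $m=d-2$. We use $\eta$ to identify vectors
with covectors. The conformal Killing vectors are
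\begin{equation}
P_a=\partial_a,\quad M_{ab}=x_a\partial_b-x_b\partial_a,\quad
D=x^a\partial_a,\quad K_a=x^2\partial_a-2x_aD .
\end{equation}
They span the simple Lie algebra $\so(d,2)$. Under the Lorentz generators $P_a$
and $K_a$ are vectors and $D$ is a scalar. The other relations are
\begin{equation}\label{conf}
\begin{gathered}
{}[D,P_a]=-P_a,\qquad [D,K_a]=K_a,\qquad [P_a,P_b]=[K_a,K_b]=0,\\
[K_a,P_b]=2\eta_{ab}D+2M_{ab}.
\end{gathered}
\end{equation}

Let $\cC$ be the cone $p^2=0$, $p_0>0$. A light ray is a pair
$(x,p)\in V\times\cC$, taken modulo $x\to x+tp$ and positive rescalings of $p$.
The light rays form a manifold $\cN$ of dimension $2d-3$. It is a vector bundle
over the celestial sphere $S^m$, with fibre $V/\R p$.

If the scale of $p$ is kept, we obtain the cotangent bundle $T^*\cC$, with
Poisson bracket
\begin{equation}\label{poisson}
[F,G]=\frac{\partial F}{\partial p_a}\frac{\partial G}{\partial x^a}
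-\frac{\partial F}{\partial x^a}\frac{\partial G}{\partial p_a}.
\end{equation}
Here $F$ and $G$ are invariant under $x\to x+tp$, so it does not matter how they
are extended off the cone. The functions homogeneous of degree one in $p$ form a
Lie algebra. They act on the functions of degree zero, and so define vector
fields on $\cN$. These are the contact vector fields. A conformal Killing vector
$\xi$ acts through the function $\xi^ap_a$, so that
\begin{equation}\label{ham}
P_a=p_a,\quad M_{ab}=x_ap_b-x_bp_a,\quad D=x\cdot p,\quad K_a=x^2p_a-2x_aD .
\end{equation}

\section{Symmetries of Asymptotically Flat Space}\label{sec:bms}

A supertranslation $T(f)=f\partial_u$ shifts the retarded time $u$ by a function
on the celestial sphere. Its Lorentz transformation law is simplest if we write
$p_a=\omega(1,-n)$, with $n\in S^m$, and regard $\omega f(n)$ as a function on
$\cC$. Accordingly, let $\cS$ be the space of real smooth functions on $\cC$ that
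are homogeneous of degree one, with the $C^\infty$ topology. The translations are
the linear functions, which form a subspace $\cP\subset\cS$. We often identify
$f$ with $T(f)$.

The algebra $\bms_d$ is the semidirect sum of the Lorentz algebra and $\cS$.
Writing $f_{,a}=\partial f/\partial p^a$, its relations are
\begin{equation}\label{bmsrel}
[T(f),T(g)]=0,\qquad [M_{ab},T(f)]=T(M_{ab}f),\qquad
M_{ab}f=p_af_{,b}-p_bf_{,a}.
\end{equation}
These are reproduced by (\ref{poisson}) with $T(f)=f(p)$.

We need two facts about this representation. First,
$\frac12M_{ab}M^{ab}f=-(d-1)f$, so every supertranslation is a sum of terms
$M_{ab}g$. Second, let $Y$ be a harmonic polynomial of degree $\ell$ on
$\R^{d-1}$, and let a subscript denote the harmonic component of a given degree
on the sphere. A boost sends $\omega Y(n)$ to
$\omega[(1-\ell)n_iY+\partial_iY]$, and
$\partial_iY=(2\ell+d-3)(n_iY)_{\ell-1}$. The boost therefore acts as
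\begin{equation}\label{boost}
Y\longmapsto(1-\ell)\,(n_iY)_{\ell+1}+(\ell+d-2)\,(n_iY)_{\ell-1}.
\end{equation}
It follows that there is \emph{no Lorentz-equivariant projection} $\cS\to\cP$.
Such a map would annihilate the harmonics with $\ell\geq2$, by rotational
symmetry. By (\ref{boost}) with $\ell=2$, it would then annihilate a non-zero
translation.

We can now state the problem precisely. A \emph{conformal extension} of $\bms_d$
is a real Lie algebra $\g$ generated by a copy of $\so(d,2)$ and a copy of
$\bms_d$, which share the generators $P_a$ and $M_{ab}$, and in which
\begin{equation}
[D,T(f)]=-T(f).
\end{equation}
The generators are eigenvectors of $\ad D$, so $\g=\bigoplus_k\g_k$, where
$\ad D=k$ on $\g_k$. We call $k$ the \emph{level}. Every ideal is preserved by
$\ad D$, and is therefore graded by level.

We call the extension \emph{tight} if
\begin{equation}\label{tight}
[[K_a,T(f)],T(g)]=T\big(B_a(f,g)\big)
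\end{equation}
for some continuous bilinear maps $B_a:\cS\times\cS\to\cS$. This is the analogue
of the flat space relation $[[K,P],P]\sim P$. We will see that, continuity aside,
it is equivalent to $\g_{-1}=\cS$: the extension adds no generator with the
dimension of momentum.

\section{The Conformal BMS Algebra}\label{sec:cbms}

For $k\geq-1$, let $\cb_k$ be the space of smooth functions $F(x,p)$ on
$V\times\cC$ that are invariant under $x\to x+tp$, homogeneous of degree one in
$p$, and homogeneous polynomials of degree $k+1$ in $x$. Define
\begin{equation}
\cb=\bigoplus_{k\geq-1}\cb_k,\qquad [\cb_k,\cb_l]\subset\cb_{k+l}.
\end{equation}
The bracket is the Poisson bracket (\ref{poisson}), so the Jacobi identity holds
automatically. We have $\ad D=k$ on $\cb_k$ and $\cb_{-1}=\cS$, and $\cb$
contains the conformal generators (\ref{ham}). Equation (\ref{tight}) holds in
$\cb$, with $B_a$ equal to
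\begin{equation}\label{B0}
B^0_a(f,g)=2\big(p_a\,\eta^{bc}f_{,b}\,g_{,c}-f\,g_{,a}-g\,f_{,a}\big).
\end{equation}

\subsection{The Contact Bracket}

Choose a section $q(y)$ of the cone, where $y^A$ are coordinates on the sphere,
and set
\begin{equation}
p=\omega\,q(y),\qquad u=x\cdot q,\qquad \pi_A=x\cdot\partial_Aq .
\end{equation}
Then $(u,\pi_A)$ are linear coordinates on the fibres of $\cN$. An element of
$\cb$ has the form $F=\omega\,h(y,u,\pi)$, with $h$ smooth in $y$ and polynomial
in $(u,\pi)$. Since $x\cdot dp=u\,d\omega+\omega\pi_A\,dy^A$, the pairs
$(\omega,u)$ and $(y^A,\omega\pi_A)$ are canonically conjugate. The bracket
becomes
\begin{equation}\label{contact}
[h,g]=\Big(h-\pi_A\frac{\partial h}{\partial\pi_A}\Big)\frac{\partial g}{\partial u}
-\Big(g-\pi_A\frac{\partial g}{\partial\pi_A}\Big)\frac{\partial h}{\partial u}
+\frac{\partial h}{\partial y^A}\frac{\partial g}{\partial\pi_A}
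-\frac{\partial h}{\partial\pi_A}\frac{\partial g}{\partial y^A}.
\end{equation}

In the \emph{round frame} $q_a=(1,-n)$, the ray reaches future null infinity at
angle $n$ and retarded time $u$. The light cone of any point on the ray meets
null infinity in a cut whose slope there is $\pi_A$. Thus $\cN$ is the space of
first jets of cuts. A change of Bondi frame acts affinely on $(u,\pi)$, so $\cb$
is defined at the null infinity of any asymptotically flat spacetime.

In this frame the vector field $a(u,y)\partial_u+Y^A(y)\partial_A$ on null
infinity has $h=a-Y^A\pi_A$. In the notation of \cite{HHPB}, with $\gamma_{AB}$
the unit sphere metric and $\psi$ the divergence of $Y^A$,
\begin{equation}
T(f)=f,\quad R(Y)=\tfrac1m\psi u-Y^A\pi_A,\quad D=u,\quad
E=\tfrac12K_0=\tfrac12\big(u^2+\gamma^{AB}\pi_A\pi_B\big).
\end{equation}
The term quadratic in $\pi$ shows that $E$ is not a point transformation of null
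infinity. The commutator of $E$ with a supertranslation, which is zero in
\cite{HHPB}, is now
\begin{equation}
[T(f),E]=f\,u+\gamma^{AB}\,\partial_Af\,\pi_B .
\end{equation}
For $f=1$ this is $D$, as (\ref{conf}) requires. In general it is the sum of an
angle-dependent dilatation and a smooth superrotation.

The subalgebra $\cb_{-1}\oplus\cb_0$ consists of the fields
$(f+\chi u)\partial_u+Y^A\partial_A$, and is the Weyl BMS algebra of \cite{FOPS}.
Adding the Hamiltonians $f u^2$ gives the $\mathfrak{sl}(2,\R)$ extension of
\cite{CP}. The whole of level $k$ consists of one symmetric tensor field on the
sphere of each rank $0,1,\dots,k+1$.

For calculations we use a \emph{flat frame}. Take $q_0,q_\infty\in\cC$ with
$q_0\cdot q_\infty=-\frac12$, and orthonormal vectors $e_1,\dots,e_m$ orthogonal
to both. Put
\begin{equation}\label{flat}
q(y)=q_0+y_ie_i+|y|^2q_\infty,\qquad y\in\R^m .
\end{equation}
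This covers the sphere except for the direction of $q_\infty$. A supertranslation
is represented by $f(y)=f(q(y))$, and $f(y)/|y|^2\to f(q_\infty)$ as
$y\to\infty$. The translations are spanned by $1$, $y_i$ and $|y|^2$. The null
vector $b=-2q_\infty$ has $b\cdot q=1$, and $x^2=2u\,(b\cdot x)+|\pi|^2$. Hence
$b\cdot K$ has the Hamiltonian
\begin{equation}\label{bK}
h=|\pi|^2 .
\end{equation}

\subsection{Closure of the Algebra}

\begin{theorem}\label{thm:gen}
For $d\geq3$, the algebra $\cb$ is generated by $\bms_d$ and $\so(d,2)$, and is
therefore a tight conformal extension. It is a simple Lie algebra.
\end{theorem}

\begin{proof}
Let $\h\subset\cb$ be the subalgebra that they generate. We first show that
$\cb_0\subset\h$. Extending $f$ homogeneously off the cone, (\ref{poisson}) gives
\begin{equation}
[K_a,f]=2\big(x_af+D\,f_{,a}-p_a\,x^bf_{,b}\big).
\end{equation}
An element of $\cb_0$ has the form $x^av_a$, where $v_a\in\cS$ and $p\cdot v=0$
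on the cone. Off the cone $p\cdot v=p^2\chi$, with $\chi$ of degree zero, and so
\begin{equation}
[K^a,v_a]=4\,x\cdot v+2\big(v^a{}_{,a}-2\chi\big)D .
\end{equation}
For $v_a=\chi p_a$ the right side is $2d\,\chi D$. Thus $\h$ contains $\chi D$
for every function $\chi$ on the sphere. The same formula then shows that it
contains every $x\cdot v$.

Next, let $U$ be the ball $|y|<1$ in a flat frame, and let $\h_U$ be the Lie
algebra of restrictions of elements of $\h$ to $y\in U$. It contains $|\pi|^2$,
by (\ref{bK}). It also contains every polynomial in $(y,u,\pi)$ of degree at most
one in $(u,\pi)$, since such a polynomial can be cut off outside $U$. From
(\ref{contact}),
\begin{align}
[\,y_i\pi_j,\ |\pi|^2\,]&=2\pi_i\pi_j,\label{g1}\\
[\,y_1u-\tfrac14y_1^2\pi_1,\ \pi_1^2\,]&=2u\pi_1,\label{g2}\\
[\,y_1u-\tfrac r2y_1^2\pi_1,\ u^r\pi_1\,]&=u^{r+1},\label{g3}\\
[\,u^{r},\ u\pi_i\,]&=u^{r}\pi_i,\label{g4}\\
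[\,\pi_i\pi_j,\ u^{r+1}\pi^\alpha\,]&=-(r+1)\,u^r\pi^\alpha\pi_i\pi_j .\label{g5}
\end{align}
Here $\alpha$ is a multi-index, and the index $1$ may be replaced by any other.
Equations (\ref{g1}) and (\ref{g2}) put $\pi_i\pi_j$ and $u\pi_i$ in $\h_U$.
Using (\ref{g3}) and (\ref{g4}) alternately gives all $u^r$ and $u^r\pi_i$. Then
(\ref{g5}) gives every monomial $u^r\pi^\alpha$.

Now take $H\in\h$ equal to $u^{r+1}\pi^\alpha$ over $U$, and a supertranslation
$\phi$ with compact support in $U$. Over the whole sphere,
\begin{equation}
[\phi,H]=(r+1)\,\phi\,u^r\pi^\alpha
+\frac{\partial\phi}{\partial y_i}\,u^{r+1}\frac{\partial\pi^\alpha}{\partial\pi_i}.
\end{equation}
Induction on $|\alpha|$ shows that $\phi\,u^r\pi^\alpha\in\h$ for all $\phi$, $r$
and $\alpha$. Finitely many rotated copies of $U$ cover the sphere, so a
partition of unity gives $\h=\cb$.

Finally, let $I$ be a non-zero ideal. It contains a non-zero element of some
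level $k$. Since $\ad P_a=\partial/\partial x^a$, applying $k+1$ suitable
translations gives a non-zero $f\in I\cap\cS$. The space $I\cap\cS$ is invariant
under rotations. It is also invariant under multiplication by functions on the
sphere, because $[f,\chi D]=\chi f$. Finitely many rotated copies of $f$ have no
common zero, so $\cS\subset I$. Then $I$ meets the simple algebra $\so(d,2)$
non-trivially and hence contains it. So $I$ contains all the generators of $\cb$.
\end{proof}

\subsection{Uniqueness of the Algebra}

So far we have used one particular action of the two algebras. We now show that
the Jacobi identity alone leads to the same answer.

\begin{theorem}\label{thm:unique}
Let $d\geq3$, and let $\g$ be a tight conformal extension of $\bms_d$. Then
$B_a=B_a^0$, and there is a surjective homomorphism $\g\to\cb$ that is the
identity on $\bms_d$ and on $\so(d,2)$. Its kernel contains every proper ideal of
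$\g$. In particular, $\cb$ is the only simple tight conformal extension.
\end{theorem}

The proof uses the following statement, which is established in
Appendix \ref{app}.

\begin{lemma}\label{lem:bil}
Let $\beta_a:\cS\times\cS\to\cS$ be continuous, bilinear, symmetric and Lorentz
covariant, with $a$ a vector index. If $\beta_a$ vanishes whenever one argument
is a translation, then all its values are translations.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{Step 1: Lorentz symmetry.} By the Jacobi identity $B_a$ is symmetric and
covariant under the Lorentz algebra. Being continuous, it is covariant under the
connected Lorentz group. When one argument is a translation, (\ref{conf}) fixes
it:
\begin{equation}\label{BP}
B_a(p_c,f)=2(M_{ac}-\eta_{ac})f=B^0_a(p_c,f).
\end{equation}
Lemma \ref{lem:bil} therefore applies to $\beta_a=B_a-B_a^0$. It gives
\begin{equation}
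\beta_a(f,f)=s_a{}^c(f)\,p_c
\end{equation}
for some real quadratic forms $s_a{}^c$ on $\cS$.

\emph{Step 2: commutativity of the $K_a$.} Let $\delta_f$ be the derivation
$X\mapsto[X,T(f)]$. Then $\delta_f^2K_a=B_a(f,f)$ and $\delta_f^3K_a=0$. Applying
$\delta_f^3$ to $[K_a,K_b]=0$ gives
\begin{equation}\label{jordan}
B_a\big(f,B_b(f,f)\big)=B_b\big(f,B_a(f,f)\big).
\end{equation}
The same identity holds for $B^0$. We subtract the two and work modulo $\cP$.
Terms with an outer $\beta$ drop out, and (\ref{BP}) leaves
\begin{equation}\label{constraint}
\big(s_b{}^cM_{ac}-s_a{}^cM_{bc}+s_{ab}-s_{ba}\big)f\in\cP,\qquad s=s(f).
\end{equation}

Call $f$ \emph{generic} if $f$ and the $M_{ab}f$ with $a<b$ are linearly
independent modulo $\cP$. Suppose that $f$ is generic and that $a,b,c$ are
distinct. The coefficient of $M_{ac}f$ in (\ref{constraint}) gives $s_b{}^c=0$.
The coefficient of $M_{ab}f$ gives $s_a{}^a+s_b{}^b=0$, with no summation. Since
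$d\geq3$, these equations force $s(f)=0$.

Generic elements exist. Choose $f_0$ whose zero set on the sphere is a small
closed ball together with $d$ isolated points, whose null vectors
$k_1,\dots,k_d$ form a basis of $V$. Suppose that $(L+c)f_0\in\cP$, for a Lorentz
generator $L$ and a number $c$. This translation vanishes on the ball, so it is
zero. The flow of $L$ then preserves the zero set of $f_0$, and so fixes its
isolated points. Thus $Lk_i=\lambda_ik_i$. Antisymmetry of $L$ and
$k_i\cdot k_j\neq0$ give $\lambda_i+\lambda_j=0$ for $i\neq j$. Hence $L=0$, and
then $c=0$.

For any $f$, the element $f+tf_0$ is generic for all but finitely many $t$,
because a suitable determinant is a monic polynomial in $t$. So the polynomial
$s(f+tf_0)$ vanishes identically, and $s(f)=0$. Polarization gives $B_a=B_a^0$.

\emph{Step 3: the homomorphism.} We represent $\g$ by polynomial vector fields on
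$\cS$, as in the Kantor--Koecher construction \cite{Koecher}. For $k\geq-1$, let
$\g_k'$ consist of those $X\in\g_k$ for which
\begin{equation}
\widehat X(f)=\frac{1}{(k+1)!}\,\delta_f^{\,k+1}X
\end{equation}
lies in $\cS$ for every $f$. The derivations $\delta_f$ commute with each other.
So for $k\geq0$ the derivative of $\widehat X$ at $f$ in the direction $g$ is
$d\widehat X_f(g)=[\delta_f^{\,k}X,T(g)]/k!$, and for $k=-1$ it is zero.

If $X\in\g'_k$ and $Y\in\g'_l$, then $\delta_f^{\,k+2}X=\delta_f^{\,l+2}Y=0$. At
most two terms survive in the Leibniz expansion of $\delta_f^{\,k+l+1}[X,Y]$, and
they give
\begin{equation}\label{hat}
\widehat{[X,Y]}(f)=d\widehat X_f\big(\widehat Y(f)\big)-d\widehat Y_f\big(\widehat X(f)\big)\in\cS .
\end{equation}
(For $k=l=-1$ the bracket is zero.) Thus $\bigoplus_k\g_k'$ is a subalgebra. By
(\ref{tight}) it contains the generators, so it is all of $\g$. In particular
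$\g_{-1}=\cS$.

Equation (\ref{hat}) says that $X\mapsto\widehat X$ is a homomorphism into the
polynomial maps $\cS\to\cS$, equipped with the bracket on its right side. The
generators are sent to
\begin{equation}
\widehat{T(g)}(f)=g,\quad \widehat M_{ab}(f)=M_{ab}f,\quad \widehat D(f)=-f,\quad
\widehat K_a(f)=\tfrac12B^0_a(f,f).
\end{equation}
These maps do not depend on $\g$. By Theorem \ref{thm:gen}, $\g$ and $\cb$
therefore have the same image, and this image is isomorphic to $\cb$ because
$\cb$ is simple. We obtain the surjection $\g\to\cb$.

An ideal that is not contained in the kernel maps onto $\cb$. It is graded, so it
contains $\g_{-1}=\cS$. It then contains $\so(d,2)$, and is the whole of $\g$.
\end{proof}

The free massless scalar is an example. Its one-particle wavefunctions are
functions on $\cC$. Supertranslations act on them by multiplication, and $K_a$
acts by a second-order differential operator of degree $-1$ in $p$ \cite{BCG}.
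The double commutator (\ref{tight}) is then multiplication by a function of
degree one, built from $f$, $g$ and their first derivatives. These operators thus
generate a tight extension. The algebra whose closure was left open in \cite{BCG}
has $\cb$ as its unique simple quotient, and the same holds in every dimension
$d\geq3$.

\subsection{Obstructions to a Smaller Algebra}

The two remaining results do not assume tightness. The first shows that the tower
of levels cannot be truncated, however the bracket is defined.

\begin{theorem}\label{thm:tower}
Let $\g$ be any conformal extension of $\bms_d$. Every linear relation among the
elements $\ad K_{a_1}\cdots\ad K_{a_n}T(f)$ of $\g$ also holds in $\cb$. If
$b\neq0$ is null and $f$ is not a translation, then
$(\ad\,b\cdot K)^n\,T(f)\neq0$ for every $n$.
\end{theorem}

\begin{proof}
By the grading, it suffices to consider a relation with fixed $n$. Apply $n$
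operators $\ad P$ to it, and move them to the right with (\ref{conf}) until they
annihilate the supertranslations. What remains involves only the action of
$M_{ab}$ and $D$ on $\cS$, so it is the same supertranslation in $\g$ and in
$\cb$. It vanishes in $\g$. The corresponding combination in $\cb$ is therefore a
homogeneous polynomial of degree $n$ in $x$ whose $n$th derivatives all vanish.
So it is zero.

For the second statement, rescale $b$ and choose a flat frame in which
(\ref{bK}) holds. In $\cb$,
\begin{equation}
(\ad|\pi|^2)^nf=\Big(-2\pi_i\frac{\partial}{\partial y_i}\Big)^nf .
\end{equation}
This vanishes only if $f(y)$ is a polynomial. A polynomial for which
$f(y)/|y|^2$ has a limit at infinity is a combination of $1$, $y_i$ and $|y|^2$,
and so is a translation.
\end{proof}

The algebras of \cite{HHPB,DGR,FOPS,BCP,CP} have only finitely many levels, so no
change in their remaining brackets can turn them into conformal extensions. The
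second result explains why light rays have taken the place of spacetime points.

\begin{theorem}\label{thm:dim}
Let a conformal extension of $\bms_d$ act by smooth vector fields on a manifold
$X$. Suppose that the open set $X'$ on which some translation is non-zero is not
empty. Then $\dim X\geq2d-3$.

Suppose further that $\dim X=2d-3$, and that the value of $T(f)$ at each point
depends continuously on $f$. Then near every point of a dense open subset of
$X'$, the action is isomorphic to the action on an open subset of $\cN$.
\end{theorem}

\begin{proof}
For $o\in X$, let $Z_o\subset V$ be the space of $b$ such that $b\cdot P$
vanishes at $o$. Its dimension is locally constant on a dense open subset of
$X'$, and we work near a point of that subset. If $b(\cdot)$ is a smooth section
of $Z$, then $b^aP_a=0$ identically. So for any vector field $\xi$,
\begin{equation}\label{Z}
\xi(b^a)\,P_a+b^a\,[\xi,P_a]=0 .
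\end{equation}
This shows that $o\mapsto Z_o$ is Lorentz equivariant, and that it is constant
along any vector field commuting with the translations.

Fix $o$, and constant vectors $b\in Z_o$ and $c\in V$. Extend $b$ to a section of
$Z$. Taking $\xi=c\cdot K$ in (\ref{Z}) shows that $[c\cdot K,b\cdot P]$ agrees
at $o$ with some translation $e\cdot P$. Taking
$\xi=[c\cdot K,b\cdot P]-e\cdot P$, which vanishes at $o$, then shows that
\begin{equation}
[[c\cdot K,b\cdot P],b\cdot P]=2b^2\,c\cdot P-4(b\cdot c)\,b\cdot P
\end{equation}
vanishes at $o$. So $b^2c\in Z_o$ for all $c$. Since $Z_o\neq V$, we get $b^2=0$.
Hence $Z_o$ is either zero or a null line.

\emph{The case $Z=0$.} There are local coordinates $(x,v)\in V\times Y$ in which
$P_a=\partial/\partial x^a$. The commutators with $P_a$ imply
\begin{equation}
T(f)=\alpha^a_f(v)\partial_a+\tau_f,\qquad
M_{ab}=x_a\partial_b-x_b\partial_a+\gamma^c_{ab}(v)\partial_c+\mu_{ab},
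\end{equation}
where $\tau_f$ and $\mu_{ab}$ are vector fields on $Y$. Suppose that all
$\mu_{ab}$ vanish. Every $f$ is a sum of terms $M_{ab}g$, so all $\tau_f$ vanish
too. Then $f\mapsto\alpha_f^a(v)p_a$ is an equivariant projection $\cS\to\cP$,
which was excluded in section \ref{sec:bms}.

The Lorentz algebra therefore acts non-trivially on $Y$, and has a proper
subalgebra of codimension at most $\dim Y$. We use the theorem that no proper
subalgebra of $\so(d-1,1)$ acts irreducibly on $V$ \cite{DO}. Our subalgebra thus
preserves a null line or a proper non-degenerate subspace, and its codimension is
at least $d-2$. In this case $\dim X\geq2d-2$.

\emph{The case of a null line.} The map $o\mapsto Z_o\in S^m$ is equivariant, so
it is a submersion. It is constant on the translation orbits, which have
dimension $d-1$. Hence $\dim X\geq2d-3$.

If equality holds, a local section of this submersion identifies a neighbourhood
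in $X$ with an open subset of $\cN$, on which the translations act in the
standard way. By (\ref{Z}), a vector field commuting with the translations is
tangent to the fibres of $\cN$, and it is constant along them. It is thus a local
section of $\cN\to S^m$, and has level $-1$ for the standard dilatation.

The given $D$ differs from the standard one by such a section, which we remove by
shifting the origin in each fibre. The difference between the given and the
standard $M_{ab}$ then commutes with the translations and has level $0$, so it
vanishes. The same argument, with level $1$, now applies to $K_a$. Finally, the
difference between the given and the standard $T(f)$ is a section that depends
equivariantly and continuously on $f$, and vanishes for $f\in\cP$. By
Lemma \ref{lem:lin} of the appendix, its value at every point is zero.
\end{proof}

\section{Conclusions and Discussion}

The BMS algebra and the conformal algebra fit together in a simple Lie algebra
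$\cb$, with the bracket (\ref{contact}). Every tight extension has $\cb$ as its
only simple quotient. In particular, arbitrary smooth superrotations and
angle-dependent dilatations need not be postulated. They already appear in the
commutators of special conformal transformations with supertranslations.

The results also account for the difficulties of earlier attempts. Any conformal
extension has infinitely many levels. In four dimensions it needs a manifold of
dimension at least five on which to act, so it cannot be an algebra of vector
fields on spacetime or on null infinity.

All our statements concern Lie algebras. We have not integrated $\cb$ to a group
or constructed gravitational charges for it, and nonlinear algebras such as that
of \cite{FGPTT} lie outside our definitions. A natural next question is whether
(\ref{tight}) holds for the light-ray operators of an interacting conformal field
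theory with $d\geq4$. By Theorem \ref{thm:unique}, this one closure property
would fix the simple quotient of the algebra that they generate.

\appendix
\section{The Double Commutator}\label{app}

We prove Lemma \ref{lem:bil} by evaluating $\beta_a$ at one point of the sphere
and classifying the resulting invariant distributions. This is Bruhat's method;
see \cite{CO} for its use on conformally invariant trilinear forms. We use the
following standard facts \cite{Hor}. A distribution supported at a point is a
finite combination of derivatives there. A shift-invariant continuous bilinear
form on $C_c^\infty(\R^m)$ has a convolution kernel. A homogeneous distribution
of degree $\nu$ on $\R^m$ is tempered, and its Fourier transform is homogeneous
of degree $-m-\nu$.

\subsection{The Stabilizer of a Null Direction}

Work in the flat frame (\ref{flat}), and let the Lorentz group act by
$(\Lambda f)(p)=f(\Lambda^{-1}p)$. The direction of $q_\infty$ is preserved by
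the rotations $SO(m)$ of $y$, by the \emph{shifts}
\begin{equation}\label{shift}
q_0\to q_0+c_ie_i+|c|^2q_\infty,\qquad e_i\to e_i+2c_iq_\infty,\qquad
q_\infty\to q_\infty,
\end{equation}
which translate $y$, and by the \emph{scalings}
\begin{equation}\label{scale}
q_0\to\lambda^{-1}q_0,\qquad e_i\to e_i,\qquad q_\infty\to\lambda q_\infty,
\end{equation}
which send $f(y)$ to $\lambda f(y/\lambda)$. A functional has \emph{weight} $w$
if a scaling of its arguments multiplies it by $\lambda^w$. A shift-invariant
distribution on $\R^m$ is a multiple of $\int f\,d^my$, which has weight $m+1$.

Near $q_\infty$, a supertranslation is represented by the smooth function
$f(q_\infty+z_ie_i+|z|^2q_0)$. Let $t_\alpha(f)$ be its Taylor coefficients at
$z=0$. By (\ref{scale}), $t_\alpha$ has weight $|\alpha|-1$. By (\ref{shift}), a
shift changes $t_\alpha$ only by coefficients of lower order. The coefficients
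with $|\alpha|\leq1$ can be set to zero by subtracting a translation from $f$.

\begin{lemma}\label{lem:lin}
A continuous linear map $\cS\to V/\R q_\infty$ that is equivariant under shifts
and scalings, and vanishes on $\cP$, is zero.
\end{lemma}

\begin{proof}
The component along $q_0$ is shift-invariant and has weight $-1$. If it vanishes,
the components along $e_i$ are shift-invariant and have weight $0$. Neither
weight equals $m+1$, so in each case the functional vanishes on
$C_c^\infty(\R^m)$. It is then a combination of the $t_\alpha$, and its weight
requires $|\alpha|\leq1$. Since it vanishes on $\cP$, it is zero.
\end{proof}

\begin{lemma}\label{lem:form}
Let $A$ be a continuous symmetric bilinear form on $\cS$. Suppose that it is
shift-invariant, has weight $-w\leq0$, and vanishes when an argument lies in
$\cP$. Then $A$ is determined by an even distribution $\sigma(k)$ on
$\R^m\setminus\{0\}$, homogeneous of degree $m+2+w$. The map $A\mapsto\sigma$ is
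linear and commutes with rotations.
\end{lemma}

\begin{proof}
For $f,g\in C_c^\infty(\R^m)$ we have
\begin{equation}
A(f,g)=\int\kappa(y-y')f(y)g(y')\,d^my\,d^my' ,
\end{equation}
where the distribution $\kappa$ is even and homogeneous of degree $-2m-2-w$. Let
$\sigma$ be its Fourier transform, which has degree $m+2+w$. This degree is
positive, whereas a homogeneous distribution supported at the origin has negative
degree. So $\kappa$ is determined by the restriction of $\sigma$ to $k\neq0$. It
remains to show that $\kappa=0$ implies $A=0$.

By continuity, $A$ is bounded by a multiple of the product of the $C^N$ norms of
its arguments, for some $N$. If $\kappa=0$, then for $f\in\cS$ and
$g\in C_c^\infty(\R^m)$,
\begin{equation}
A(f,g)=\sum_{|\alpha|\leq N}t_\alpha(f)\,\rho_\alpha(g),
\end{equation}
with distributions $\rho_\alpha$ on $\R^m$. Suppose that some $\rho_\alpha$ is
non-zero, and choose one with $|\alpha|$ maximal. It is shift-invariant, so it
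has weight $m+1$. Then $-w=|\alpha|+m>0$, a contradiction.

Thus $A$ vanishes when either argument has compact support in $\R^m$, and it is a
finite combination of products $t_\alpha(f)t_{\alpha'}(g)$. Its weight requires
$|\alpha|+|\alpha'|=2-w\leq2$, so every product contains a coefficient of order
at most one. Subtracting translations from $f$ and $g$ removes all such
coefficients and does not change $A(f,g)$. Hence $A=0$.
\end{proof}

Two consequences will be used. For a given $w$, the rotation-invariant forms of
this kind span a space of dimension at most one, since $\sigma$ must be a
multiple of $|k|^{m+2+w}$. For $m=1$ this follows from evenness alone. For
$m\geq2$, a family $A_i$ of such forms that transforms as an $SO(m)$ vector must
vanish. Indeed, $\sigma_i$ would be a radial function times $k_i$, plus a radial
function times $\epsilon_{ij}k_j$ if $m=2$, and both are odd.

\subsection{Three Covariant Maps}

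In the round frame, define
\begin{equation}
\langle f,g\rangle=\sum_\ell c_\ell\int_{S^m}f_\ell\,g_\ell,\qquad
c_\ell=(\ell-1)\,\ell\,(\ell+1)\cdots(\ell+d-2).
\end{equation}
This is the known invariant form on supertranslations; for $d=4$ see \cite{GGV}.
It is continuous and positive semi-definite, and its kernel is $\cP$. Its
invariance under boosts follows from (\ref{boost}) and the identity
$(\ell-1)c_{\ell+1}=(\ell+d-1)c_\ell$.

For $d=3$, supertranslations transform as vector fields on the circle. There is
then also the Gelfand--Fuks cocycle $\Omega(f,g)=\oint f\,(g'''+g')\,d\theta$. It
is antisymmetric and has kernel $\cP$, and the cocycle identity makes it Lorentz
invariant.

The following maps therefore satisfy the hypotheses of Lemma \ref{lem:bil}:
\begin{equation}
\begin{split}
\beta^{(0)}_a(f,g)&=\langle f,g\rangle\,p_a,\\
\beta^{(1)}_a(f,g)&=\Omega(f,M_{ab}g)\,p^b\qquad(d=3\text{ only}),\\
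\beta^{(2)}_a(f,g)&=\big(\langle M_{ac}f,M_b{}^cg\rangle
+\langle M_{ac}g,M_b{}^cf\rangle\big)\,p^b .
\end{split}
\end{equation}
Each is linear in $p$, so its values are translations. It is enough to show that
they span all the possibilities.

\subsection{Proof of Lemma \ref{lem:bil}}

Given $\beta$, expand the vector $\beta(f,g)$ at the point $p=q_\infty$ as
\begin{equation}
\beta(f,g)(q_\infty)=A^{(2)}(f,g)\,q_0+A^{(1)}_i(f,g)\,e_i+A^{(0)}(f,g)\,q_\infty .
\end{equation}
Covariance means that
$\beta(\Lambda f,\Lambda g)(p)=\Lambda\,\beta(f,g)(\Lambda^{-1}p)$. By
(\ref{scale}), $A^{(w)}$ has weight $-w$. Under rotations $A^{(2)}$ and $A^{(0)}$
are scalars and $A^{(1)}_i$ is a vector. By (\ref{shift}), $A^{(2)}$ is
shift-invariant. So is $A^{(1)}_i$ if $A^{(2)}=0$, and so is $A^{(0)}$ if the
other components vanish. We remove the components in this order.

By Lemma \ref{lem:form}, $A^{(2)}$ lies in a space of dimension at most one. The
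generator $q_\infty^ae_i^bM_{ab}$ acts as a non-zero multiple of
$\partial/\partial y_i$. For the map $\beta^{(2)}$, contraction with $q_\infty$
therefore shows that $A^{(2)}(f,f)$ is a non-zero multiple of
\begin{equation}
\sum_i\Big\langle\frac{\partial f}{\partial y_i},\frac{\partial f}{\partial y_i}\Big\rangle .
\end{equation}
This is positive for any non-zero $f\in C_c^\infty(\R^m)$. By subtracting a
multiple of $\beta^{(2)}$ from $\beta$, we may thus assume that $A^{(2)}=0$.

If $d\geq4$, the vector $A^{(1)}_i$ now vanishes, as shown after
Lemma \ref{lem:form}. If $d=3$, it lies in a space of dimension at most one. The
map $\beta^{(1)}$ has $A^{(2)}=0$, by antisymmetry of $M_{ab}$. Its component
$A^{(1)}$ is a non-zero multiple of $\Omega(f,\partial g/\partial y)$, which is
not identically zero. Subtracting a multiple of $\beta^{(1)}$ gives $A^{(1)}=0$
in this case also.

The remaining component $A^{(0)}$ is then a multiple of $\langle f,g\rangle$,
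again by Lemma \ref{lem:form}. After subtracting a multiple of $\beta^{(0)}$, we
have $\beta(f,g)(q_\infty)=0$ for all $f$ and $g$. The Lorentz group is
transitive on $\cC$, so what remains of $\beta$ is zero. The original $\beta$ is
therefore a combination of the maps $\beta^{(w)}$, and its values are
translations.\qed

\end{document}
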